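\documentclass[11pt,a4paper]{article}
\usepackage[height=8.85in,width=6.75in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[footnotesize]{caption}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\Um}{\vert U_{\mu N}\vert}
\newcommand{\MeV}{\,\mathrm{MeV}}
\newcommand{\Eth}{E_\mathrm{th}}

\title{\bfseries Heavy Neutral Leptons \\ above the Carbon Endpoint at LSND}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A heavy neutral lepton (HNL) not much lighter than the muon emerges slowly from muon decay at rest, and its decay products are nearly isotropic.
The existing LSND limit uses forward electrons and misses most of these decays.
We use instead the $36$--$60\MeV$ electron-like sample of LSND, which has no forward cut and lies above the endpoint of $\nu_e$ scattering on $^{12}$C.
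We derive the acceptance for $N\to\nu e^+e^-$ analytically and include $N\to\nu\gamma$.
Assuming, as the earlier analysis did, that a second lepton below $15\MeV$ does not spoil the electron identification, we find at 90\% C.L. that the muon mixing obeys $\Um^2<1.5\times10^{-6}$ for masses of $60$--$75\MeV$, $1.8\times10^{-6}$ at $80\MeV$, and $3.5\times10^{-6}$ at $90\MeV$.
We also find that the forward limit weakens by a factor of two once the fiducial volume and selection efficiency are included.
Our limit is $1.6$ to $3$ times stronger than the better of this corrected limit and that of MicroBooNE.
From $70$ to $90\MeV$ it is stronger than the uncorrected forward limit as well.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:introduction}

Neutrino masses call for fields beyond the Standard Model (SM), and gauge-singlet fermions are the simplest candidates (see Ref.~\cite{Abdullahi} for a review).
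Such heavy neutral leptons (HNLs) take part in weak processes through their mixing $U_{lN}$ with the active neutrinos.
The muon mixing is difficult to test for masses $m_N$ between $34\MeV$ and the muon mass $m_\mu$.
There the decay $\pi\to\mu N$ is closed, while the HNL is still light enough to decay very slowly.

Ema, Liu, Lyu and Pospelov~\cite{Ema} pointed out that stopped muons are an intense source of HNLs in this range.
They recast the LSND measurement of neutrino--electron scattering~\cite{LSNDe} and obtained a limit well beyond those inferred from T2K and early MicroBooNE data~\cite{Arguelles,Kelly}.
MicroBooNE has since published a dedicated search~\cite{MicroBooNE}.
Hostert and Urrea~\cite{Hostert} surveyed long-lived particles at spallation sources, with recasts of LSND and KARMEN, and further searches have been proposed at spallation sources~\cite{DeRomeri,Andriamirado} and muon accelerators~\cite{Factory}.

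The elastic scattering sample requires $\cos\theta>0.9$ with respect to the neutrino direction, which keeps 5\% of the solid angle.
This suits a light, boosted HNL.
At $m_N=80\MeV$, however, the HNL velocity is below $0.28$, and fewer than 2\% of the decays are accepted.

In this paper we turn to the sample that LSND used for its 1996 oscillation search, taken before the neutron requirement~\cite{LSNDprl,LSNDprc}.
It consists of electron-like events of $36$--$60\MeV$ in all directions.
The window contains most of the visible energy spectrum of a $60$--$90\MeV$ HNL, and it excludes nearly all of the dominant neutrino reaction, $^{12}\mathrm{C}(\nu_e,e^-)^{12}\mathrm{N}$.
The sample also contains the LSND anomaly, but the anomalous events carry a neutron and HNL decays do not, so the published neutron tag separates them.
Other LSND samples have been used to constrain new particles, for example in Refs.~\cite{Essig,Foroughi,CCM}.
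To our knowledge, this one has not been applied to HNL decays.

Section~\ref{sec:preliminary} recalls the rates and derives the acceptance in closed form for a given HNL energy.
Section~\ref{sec:constraint} obtains the new constraint and compares it with earlier ones, and Sec.~\ref{sec:summary} gives our conclusions.

\section{Preliminary}
\label{sec:preliminary}

We adopt the model of Ref.~\cite{Ema}, a pseudo-Dirac HNL that mixes only with $\nu_\mu$, and neglect the electron mass.
We write $x=m_N/m_\mu$ and $\Gamma_\mu=G_F^2m_\mu^5/192\pi^3$, and take $s_W^2=0.231$.

\subsection{HNL production and decay rates}

The HNL spectrum from a muon at rest is~\cite{Ema}
\begin{align}
	\frac{1}{\Gamma_\mu}\frac{d\Gamma(\mu\to e\nu_eN)}{dE_N}=\frac{16\Um^2}{m_\mu^5}\,p_N\,g(E_N),
	\qquad
	g=3E_N(m_\mu^2+m_N^2)-4m_\mu E_N^2-2m_\mu m_N^2,
	\label{eq:production}
\end{align}
for $m_N\le E_N\le(m_\mu^2+m_N^2)/2m_\mu$. Over this range,
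\begin{align}
	\int dE_N\,g=\frac{5}{24}\,m_\mu^4\,(1-x)^4(1+4x+x^2).
	\label{eq:gint}
\end{align}

There are two visible decay modes. Their rates are~\cite{Ema,Pal}
\begin{align}
	\Gamma(N\to\nu e^+e^-)&=C\,x^5\Um^2\,\Gamma_\mu,
	& C&=\frac{1-4s_W^2+8s_W^4}{4}=0.1257,
	\\
	\Gamma(N\to\nu\gamma)&=\frac{27\alpha}{8\pi}\,x^5\Um^2\,\Gamma_\mu,
	& r_\gamma&\equiv\frac{\Gamma(N\to\nu\gamma)}{\Gamma(N\to\nu e^+e^-)}=0.0624.
\end{align}
The radiative mode is rare, but it always gives a single electromagnetic shower.
With $y_\pm$ the rest-frame $e^\pm$ energies in units of $m_N/2$, the spin-averaged matrix element of the three-body mode is~\cite{Ema}
\begin{align}
	\vert\mathcal M\vert^2\propto 4s_W^4\,y_-(1-y_-)+(1-2s_W^2)^2\,y_+(1-y_+).
	\label{eq:M2}
\end{align}

Like Ref.~\cite{Ema}, we average over the HNL spin.
For cuts that ignore the lepton charges, the spin-dependent terms of $N$ and $\bar N$ decay are equal and opposite (see also Ref.~\cite{deGouvea}).
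The average is therefore exact for a Majorana HNL, and for a pseudo-Dirac pair whose splitting is well above $10^{-8}\,\mathrm{eV}$, so that $N$--$\bar N$ oscillations average out before the detector.
We do not compute the polarization correction for an exactly Dirac state.

\subsection{Lepton energies in the laboratory frame}
\label{subsec:lab}

In this subsection all energies are in units of $m_N/2$, and we define
\begin{align}
	a=\frac{E_N+p_N}{2},\qquad b=\frac{E_N-p_N}{2},\qquad ab=1.
\end{align}
Single out one lepton, with rest-frame energy $y$ and angle $\vartheta$ to the boost.
Its laboratory energy is $E_1=\frac{y}{2}[a+b+(a-b)\cos\vartheta]$.
Let $w_1\ge w_2$ be half the sum and half the difference of the energy and momentum of the two remaining particles, taken together.
Their total energy and invariant mass give
\begin{align}
	w_1+w_2=a+b-E_1,\qquad z\equiv w_1w_2=1-y.
\end{align}
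It follows that $(a-w_1)(a-w_2)=aE_1-y$ and $(b-w_1)(b-w_2)=bE_1-y$.
The physical range $yb\le E_1\le ya$ is thus equivalent to $a\ge w_1\ge b\ge w_2\ge0$.\footnote{
This is the interlacing of the eigenvalues of a Hermitian matrix with those of its minor, as one expects from the $U(n)$ description of massless phase space~\cite{Larkoski}.}

The normalized phase space of the first lepton is
\begin{align}
	y\,dy\,d\cos\vartheta=\frac{2\,dy\,dE_1}{a-b}=\frac{2(w_1-w_2)}{a-b}\,dw_1\,dw_2.
\end{align}
Phase space is isotropic in the rest frame of the remaining pair, so the energy $E_2$ of the second lepton is uniform on $[w_2,w_1]$.
Each term of Eq.~\eqref{eq:M2} equals $z(1-z)$ for a suitable choice of the first lepton, and the phase-space mean of $z(1-z)$ is $1/6$.
For any charge-symmetric cut on the energies we may therefore use
\begin{align}
	dP=\frac{12}{a-b}\,z(1-z)\,dw_1\,dw_2\,dE_2,
	\qquad 0\le w_2\le b\le w_1\le a,\quad w_2\le E_2\le w_1.
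	\label{eq:master}
\end{align}
The weak couplings have dropped out.

\subsubsection*{Pairs with one soft lepton}

We need the probability $S(X)$ that one lepton has energy below a threshold $t$ and that the visible energy $E_1+E_2$ exceeds $X$.
We assume $t\le b$ and $X\ge2t$.
The second condition means that the leptons cannot both be soft, so $S=S_1+S_2$, where $S_i$ refers to $E_i<t$.
Let $\Delta$ be the triangle $r,s\ge0$, $r+s\le t$, and write $(u)_+=\max(u,0)$.

For $S_1$, set $w_1=a-s$ and $w_2=b-r$.
Then $E_1=r+s$, and $E_1+E_2$ runs over $[b+s,a+r]$. Hence
\begin{align}
	S_1=\frac{12}{a-b}\int_{\Delta,\;s\le a-b}dr\,ds\;z(1-z)\left[(a+r-X)_+-(b+s-X)_+\right],
	\qquad z=(a-s)(b-r).
\end{align}
The restriction $s\le a-b$ can be dropped.
Indeed, $(r,s)\to(s-a+b,\,r+a-b)$ maps the rest of $\Delta$ onto itself, preserves $z$, and reverses the sign of the bracket.
After renaming $r\leftrightarrow s$, the second term in the bracket is then the first with $a\leftrightarrow b$.

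For $S_2$, set $w_2=s$ and $E_2=r+s$. The condition $E_2\le w_1$ holds automatically because $t\le b$.
The energy cut reads $w_1<a+b+r-X$, so the $w_1$ integral is
\begin{align}
	\int_b^{\,b+(a+r-X)_+}dw_1-\int_a^{\,a+(b+r-X)_+}dw_1,
\end{align}
which is again antisymmetric under $a\leftrightarrow b$. Adding the two parts, we obtain
\begin{align}
	S(X)=12\,\frac{k(a)-k(b)}{a-b},
	\qquad
	k(q)=\int_\Delta dr\,ds\left[\lambda\,z(1-z)+\int_{\bar q}^{\bar q+\lambda}dw\,sw(1-sw)\right],
	\label{eq:S}
\end{align}
where now $\bar q=1/q$, $z=(q-s)(\bar q-r)$ and $\lambda=(q+r-X)_+$.

The integral is elementary, since the moment of $r^is^j$ over a triangle of side $u$ is $i!\,j!\,u^{i+j+2}/(i+j+2)!$.
Define $Y=q-X$, $E=q+\bar q$ and $c=E-X$.
For $Y<0$ we first shift $r\to r-Y$, which leaves a triangle of side $t+Y$. The result is
\begin{align}
	k(q)=\begin{cases}
	0 & : Y\le-t,\\[1mm]
	I(t+Y;q,c)+J(t+Y;\bar q) & : -t<Y<0,\\[1mm]
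	I(t;q,\bar q)+J(t;c)+YI_0+\dfrac{c^2-\bar q^2}{12}\,t^3-\dfrac{c^3-\bar q^3}{36}\,t^4 & : Y\ge0,
	\end{cases}
	\label{eq:k}
\end{align}
with
\begin{align}
	I(u;q,c)&=\frac{qc(1-qc)}{6}u^3-\frac{(2q+c)(1-2qc)}{24}u^4+\frac{1-3q^2-4qc-c^2}{60}u^5+\frac{3q+2c}{180}u^6-\frac{u^7}{420},
	\\
	J(u;c)&=\frac{c}{24}u^4+\frac{1-2c^2}{120}u^5-\frac{c}{180}u^6-\frac{u^7}{1260},
	\\
	I_0&=\frac{E}{6}t^3+\frac{1-2E^2}{24}t^4+\frac{E}{30}t^5-\frac{t^6}{180}.
\end{align}
The acceptance for the window $X_L<E_1+E_2<X_H$ is $A_{ee}=S(X_L)-S(X_H)$.

Two limits check this result.
For $X\le b$ it reduces to $3Et^3-\frac43(E^2-1)t^4$, which also follows from boosting the summed single-lepton spectrum $18y^2-16y^3$.
For an HNL at rest with $t=1/2$ and $X=6/5$ it gives $0.1728$, as does direct integration over the Dalitz plot.

\subsubsection*{All pairs, and photons}

Without the soft-lepton condition, only the neutrino energy matters.
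Equation~\eqref{eq:M2} gives the rest-frame neutrino spectrum $2y^2(3-2y)$, and the boost spreads each $y$ uniformly over $[yb,ya]$.
For $\kappa\ge0$ we thus have
\begin{align}
	P(E_\nu>\kappa)=\frac{aF(\kappa/a)-bF(\kappa/b)}{a-b},
	\qquad F(y)=\left(1-\frac53y+y^3-\frac13y^4\right)\Theta(1-y),
	\label{eq:all}
\end{align}
and $A_{ee}=P(E_\nu>E_N-X_H)-P(E_\nu>E_N-X_L)$.
The photon from $N\to\nu\gamma$ is uniform on $[b,a]$.
Since $a<X_H$ in our application, its acceptance is
\begin{align}
	A_\gamma=\frac{(a-X_L)_+-(b-X_L)_+}{a-b}.
	\label{eq:photon}
\end{align}

\section{LSND above the carbon endpoint}
\label{sec:constraint}

We now apply these formulas to the data.
Let $\Phi$ be the fluence of one neutrino species from $\mu^+$ decay, $V$ the fiducial volume, and $\epsilon$ the selection efficiency for a single electron in the energy window.
We call $\mathcal E=\Phi V\epsilon$ the exposure.
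A long-lived HNL decays to a given mode with probability $\Gamma m_N/p_N$ per unit length, and this cancels the factor $p_N$ in Eq.~\eqref{eq:production}.
With Eq.~\eqref{eq:gint}, the number of signal events is
\begin{align}
	N_\mathrm{sig}=N_0\left[\langle A_{ee}\rangle+r_\gamma\langle A_\gamma\rangle\right],
	\qquad
	N_0=\frac{10}{3}\,C\,\mathcal E\,\Gamma_\mu\Um^4\,x^6(1-x)^4(1+4x+x^2),
	\label{eq:Nsig}
\end{align}
where $\Gamma_\mu^{-1}=659\,\mathrm m$ and $\langle\cdots\rangle$ is the average over $E_N$ with weight $g$.

\subsection{New constraint: the 36--60 MeV sample}
\label{subsec:new}

We use selection B of Ref.~\cite{LSNDprl}, called selection VI in Ref.~\cite{LSNDprc}, which covers the 1993--1995 runs.
These papers give $9.2\times10^{22}$ protons on target, $7.4\times10^{30}$ free protons in the fiducial volume, and $\epsilon=0.37$.
We take the lower of their two flux values, $7.6\times10^{-10}\,\mathrm{cm}^{-2}$ per proton.
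For CH$_2$ of density $0.85\,\mathrm{g/cm^3}$ the volume is $101\,\mathrm m^3$.
Thus $\mathcal E=2.62\times10^{21}\,\mathrm{cm}$, and
\begin{align}
	N_0=1.67\times10^4\left(\frac{\Um^2}{10^{-6}}\right)^2x^6(1-x)^4(1+4x+x^2).
\end{align}

LSND measures energy from the total collected light, so the window applies to the sum of the two lepton energies.
Its particle identification includes the quality of a single Cherenkov ring fit, and we know of no published efficiency for wide-angle pairs.
We therefore make the following assumption.
\begin{quote}
A photon, or an $e^+e^-$ pair whose softer member has energy below $\Eth$, is selected as efficiently as an electron of the same total energy. All other pairs are lost.
\end{quote}
Our baseline is $\Eth=15\MeV$, the value used in Ref.~\cite{Ema}.
We also give results for their alternative $\Eth=10\MeV$, and for the two extremes in which no pair ($\Eth=0$) or every pair ($\Eth=\infty$) is identified.
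The condition $t\le b$ of Sec.~\ref{subsec:lab} reads $\Eth\le m_N^2/2m_\mu$, and holds for $\Eth\le15\MeV$ and $m_N\ge57\MeV$.

Table~\ref{tab:acceptance} lists the acceptances.
We evaluate the averages of $A_{ee}$ with the three-point Gauss--Legendre rule in $E_N$, and that of $A_\gamma$ with Simpson's rule after splitting the range at its kink.
For example, at $m_N=80\MeV$ the nodes are $E_N=80.35$, $81.56$ and $82.76\MeV$, with normalized weights $0.318$, $0.446$ and $0.236$.
At these nodes Eq.~\eqref{eq:S} gives $A_{ee}=0.238$, $0.228$ and $0.215$ for $\Eth=15\MeV$.

\begin{table}[t]
\centering
\begin{tabular}{l|ccccccc}
\hline
$m_N$ [MeV] & 60 & 65 & 70 & 75 & 80 & 85 & 90\\
\hline
$N_0$ at $\Um^2=10^{-6}$ & 70.1 & 76.1 & 74.8 & 65.7 & 50.3 & 32.1 & 15.8\\
$\langle A_{ee}\rangle$, $\Eth=15\MeV$ & 0.256 & 0.258 & 0.256 & 0.247 & 0.228 & 0.200 & 0.170\\
$\langle A_{ee}\rangle$, $\Eth=10\MeV$ & 0.077 & 0.078 & 0.079 & 0.079 & 0.075 & 0.066 & 0.056\\
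$\langle A_{ee}\rangle$, all pairs & 0.72 & 0.79 & 0.81 & 0.81 & 0.76 & 0.68 & 0.59\\
$\langle A_\gamma\rangle$ & 0.29 & 0.38 & 0.50 & 0.67 & 0.85 & 0.98 & 1\\
\hline
$\langle A_\mathrm{fwd}\rangle$, $\Eth=15\MeV$ & 0.060 & 0.042 & 0.031 & 0.023 & 0.017 & 0.013 & 0.011\\
\hline
\end{tabular}
\caption{Normalization and acceptances for the $36$--$60\MeV$ sample, from Eqs.~\eqref{eq:S}--\eqref{eq:Nsig}.
The last row is our estimate, Eq.~\eqref{eq:fwd}, for the forward selection of Ref.~\cite{Ema}.}
\label{tab:acceptance}
\end{table}

LSND tags neutrons through their $2.2\MeV$ capture photon, using a likelihood ratio $R$.
The published counts are~\cite{LSNDprl}
\begin{center}
\begin{tabular}{l|ccc}
 & beam on & beam-off background & neutrino background\\
\hline
all events & 300 & $160.5\pm3.4$ & $76.2\pm9.7$\\
$R>30$ & 22 & $2.5\pm0.4$ & $2.1\pm0.4$
\end{tabular}
\end{center}
The tag $R>30$ has efficiency $p_c=0.23$ for events with a neutron and $p_a=0.006$ for events without one~\cite{LSNDprc}.
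After beam-off subtraction there are $T=19.5\pm4.7$ tagged and $W=120.0\pm17.0$ untagged events.
Let $n_c$ and $n_u$ be the numbers of beam-related events with and without a neutron.
We leave $n_c$ free, so that no model of the size or spectrum of the LSND anomaly is needed.
Solving $T=p_cn_c+p_an_u$ and $T+W=n_c+n_u$ gives
\begin{align}
	n_u=\frac{p_cW-(1-p_c)T}{p_c-p_a}=56.2\pm23.8,\qquad n_c=83\pm21,
\end{align}
with statistical errors.

Of the tagged neutrino background, $1.72$ events have a neutron~\cite{LSNDprl}.
The SM expectation for $n_u$ is then $76.2-1.72/0.23=68.7$, to which we assign the full error of $9.7$.
We also allow a 20\% uncertainty on $p_c$, which shifts $n_u$ by $0.2\,p_cn_c/(p_c-p_a)=17.1$.
Adding the errors in quadrature, the fitted signal is
\begin{align}
	\hat N=-12.5,\qquad \sigma_0=30.9.
\end{align}

We assign 15\% to the signal normalization.
This is the 10\% quoted by LSND~\cite{LSNDprc}, enlarged as an allowance for the energy scale and resolution, which we do not model.
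It does not cover the choice of $\Eth$.
In the Gaussian approximation, the CL$_s$ prescription~\cite{Read} at 90\% C.L. reads
\begin{align}
	G\!\left(\frac{\hat N-N_\mathrm{sig}}{\sqrt{\sigma_0^2+(0.15N_\mathrm{sig})^2}}\right)>0.1\,G\!\left(\frac{\hat N}{\sigma_0}\right),
	\label{eq:CLs}
\end{align}
where $G$ is the standard normal distribution function. It gives
\begin{align}
	N_\mathrm{sig}<45.
	\label{eq:45}
\end{align}
Combining this with Eq.~\eqref{eq:Nsig} yields the limits in the upper part of Table~\ref{tab:limits}.

The tagged count is on the high side: LSND's fit to the full $R$ distribution finds $64^{+19}_{-17}$ neutron events in the wider range $20$--$60\MeV$~\cite{LSNDprl}.
We therefore also give a limit that does not subtract the anomaly at all.
The untagged excess over the SM is $120.0-74.1=45.9\pm19.6$, and attributing all of it to HNL decays in Eq.~\eqref{eq:CLs} gives $N_\mathrm{sig}<76$.
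This weakens the limit on $\Um^2$ by a factor of $1.3$.
Separately, discarding the photon mode weakens the baseline by between 4\% at $60\MeV$ and 17\% at $90\MeV$.

\begin{table}[t]
\centering
\begin{tabular}{l|ccccccc}
\hline
$m_N$ [MeV] & 60 & 65 & 70 & 75 & 80 & 85 & 90\\
\hline
\textbf{This work}, $\Eth=15\MeV$ & \textbf{1.5} & \textbf{1.5} & \textbf{1.5} & \textbf{1.5} & \textbf{1.8} & \textbf{2.3} & \textbf{3.5}\\
\quad anomaly not subtracted & 2.0 & 1.9 & 1.9 & 2.0 & 2.3 & 3.0 & 4.6\\
$\Eth=10\MeV$ & 2.6 & 2.4 & 2.3 & 2.4 & 2.7 & 3.3 & 4.9\\
$\Eth=0$ (photons only) & 5.9 & 5.0 & 4.4 & 4.1 & 4.1 & 4.8 & 6.8\\
$\Eth=\infty$ (optimistic) & 0.93 & 0.85 & 0.84 & 0.90 & 1.0 & 1.4 & 2.1\\
\hline
Forward sample, normalized as in Ref.~\cite{Ema} & 1.2 & 1.4 & 1.6 & 2.0 & 2.6 & 3.8 & 6.0\\
Forward sample, corrected exposure & 2.5 & 2.9 & 3.4 & 4.2 & 5.5 & 7.8 & 12\\
MicroBooNE~\cite{MicroBooNE}, interpolated & 23 & 17 & 14 & 11 & 8.7 & 7.1 & 5.9\\
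\hline
\end{tabular}
\caption{Upper limits on $\Um^2$ in units of $10^{-6}$ at 90\% C.L., for a (pseudo-)Dirac HNL.
The two forward rows are our own evaluations of the analysis of Ref.~\cite{Ema} with $\Eth=15\MeV$, described in Sec.~\ref{subsec:comparison}.}
\label{tab:limits}
\end{table}

The limits carry over to two related cases.
For a single Majorana HNL the decay rates double, and the entries of Table~\ref{tab:limits} are divided by $\sqrt2$.
If the HNL also mixes with $\nu_\tau$, the decay rates are proportional to $\Um^2+\vert U_{\tau N}\vert^2$ and the acceptances are unchanged.
The table then bounds $\Um(\Um^2+\vert U_{\tau N}\vert^2)^{1/2}$.

These are laboratory limits.
In the minimal model, cosmology and supernovae also constrain this region~\cite{Boyarsky,Carenza}, and adding invisible decays changes those constraints.
Invisible decays do not affect Eq.~\eqref{eq:Nsig} provided that the HNL survives the $30\,\mathrm m$ flight.
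Since $p_N/m_N$ is typically $0.1$--$0.4$, this requires a proper decay length well above $300\,\mathrm m$.

\subsection{Comparison with previous constraints}
\label{subsec:comparison}

We first evaluate the forward limit of Ref.~\cite{Ema} with the same kinematics.
For HNL velocity $v$, the cone $\cos\theta>0.9$ covers a fraction $0.05(1+v)/(1-0.9v)$ of the rest-frame solid angle.
Take the hard lepton to move along the boost, with rest-frame energy $1-z$ in the units of Sec.~\ref{subsec:lab}.
If the other lepton has rest-frame energy $y\in[z,1]$, its laboratory energy is $az+(y-z)(b-az)/(1-z)$.
This lies below $t$ when
\begin{align}
	y<y_m=z+(1-z)\,\frac{t-az}{b-az}.
\end{align}
Integrating Eq.~\eqref{eq:M2} over this region for both charges gives
\begin{align}
	A_\mathrm{fwd}\simeq\frac{0.05(1+v)}{1-0.9v}\times12\int_0^{t/a}dz\left[z(1-z)(y_m-z)+\frac{y_m^2-z^2}{2}-\frac{y_m^3-z^3}{3}\right].
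	\label{eq:fwd}
\end{align}
This is an estimate, used only for the comparison.
It neglects collinear pairs of two hard leptons, which are rare at these masses.
It also omits the $18$--$50\MeV$ cut on the hard lepton, an omission that favors the forward limit.
Reference~\cite{Ema} has $1.5\times10^5$ in place of our coefficient $1.67\times10^4$ in $N_0$, and allows 55 events.
These inputs give the first forward row of Table~\ref{tab:limits}.

That normalization is too large.
It multiplies $3\times10^{19}$ neutrinos by a length of $7.6\,\mathrm m$, so that $\mathcal E=2.3\times10^{22}\,\mathrm{cm}$, and it includes no selection efficiency.
The elastic measurement had $\Phi=11.76\times10^{13}\,\mathrm{cm}^{-2}$ and $2.72\times10^{31}$ electrons in its fiducial volume, which corresponds to $93\,\mathrm m^3$~\cite{LSNDe}.
Its veto, identification and live-time requirements keep about half of the events; the companion carbon analysis quotes $0.492\pm0.035$ for the same cuts~\cite{LSNDc}.
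The exposure is therefore about $5.5\times10^{21}\,\mathrm{cm}$, and the coefficient is $3.5\times10^4$.
This weakens the limit by a factor of $2.1$ and gives the second forward row.

Even that row is optimistic.
LSND obtained its elastic count after subtracting $59\pm5$ events, found by fitting a nearly linear function of $\cos\theta$ under the forward peak~\cite{LSNDe}.
The broad distribution from a slow HNL would be partly absorbed in this fit.
We make no correction for the effect.
The counts used in Sec.~\ref{subsec:new} involve no angular subtraction.

MicroBooNE quotes Majorana limits of $2.96\times10^{-5}$ at $50\MeV$ and $2.94\times10^{-6}$ at $100\MeV$~\cite{MicroBooNE}.
We multiply them by $\sqrt2$, as that paper prescribes for a Dirac HNL, and interpolate with a power law.
According to Ref.~\cite{Ema}, the recasts of Refs.~\cite{Arguelles,Kelly} lie more than a factor of ten above its own limit at $70\MeV$.
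Their approximate $m_N^{-3}$ scaling then places them near or above the MicroBooNE row.
We have not made a point-by-point comparison with the LSND and KARMEN curves of Ref.~\cite{Hostert}.

At the seven masses of Table~\ref{tab:limits}, the baseline improves on the better of the corrected forward limit and MicroBooNE by factors of $1.6$, $2.0$, $2.3$, $2.7$, $3.1$, $3.1$ and $1.7$.
It remains stronger than both when the anomaly is not subtracted.
The baseline also improves on the forward limit as originally normalized, by a factor that grows from $1.1$ at $70\MeV$ to $1.7$ at $90\MeV$.
At $60$ and $65\MeV$ the original curve is numerically lower than ours, and there the improvement rests on the correction of the exposure.
The photon mode alone, which needs no assumption about pairs, is stronger than both the corrected forward limit and MicroBooNE at $80$ and $85\MeV$.

\subsection{Future sensitivity}

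The final LSND data set~\cite{LSNDfinal} has about twice the exposure used here.
If the errors scale statistically, repeating the count of Sec.~\ref{subsec:new} on it would tighten the limit by only about 15\%.
More could be gained from a determination of the LSND response to $e^+e^-$ pairs.
This would replace the assumption on $\Eth$ and, if most pairs pass, would bring the present data to $\Um^2\simeq8\times10^{-7}$ near $70\MeV$.
In a pure scintillation calorimeter no ring fit is involved, and Eq.~\eqref{eq:all} shows that $60$--$80\%$ of the pairs fall in the same window.
A single-prong count above $36\MeV$ from the full KARMEN data would therefore be a useful independent test.

\section{Summary}
\label{sec:summary}

We have constrained HNLs from stopped muons with the LSND events above the carbon endpoint, using all directions and the published neutron tag.
The acceptance follows from a closed-form expression and one integral over the HNL energy.
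For $\Eth=15\MeV$ we find $\Um^2<(1.5\text{--}3.5)\times10^{-6}$ for $60\MeV\le m_N\le90\MeV$.
This is $1.6$ to $3$ times stronger than the better of the correctly normalized forward limit and the MicroBooNE limit.

The gain is limited to this mass range and, like the earlier LSND limit, depends on an assumed response to pairs.
Between the extremes in which every pair and no pair is identified, the limit at $80\MeV$ moves from $1.0\times10^{-6}$ to $4.1\times10^{-6}$.
Both values lie below the corrected forward limit and the MicroBooNE limit at that mass.

\end{document}
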